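# The Chari–Loktev module is the image of a Young symmetrizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chari and Loktev used global Weyl modules to prove that an explicit module $M_{k,\xi}$ over the symmetric polynomials is free, has a Kostka polynomial as its graded rank, and is the multiplicity space of $\xi$ in the polynomial ring. We give a short elementary proof. One polynomial division shows that $M_{k,\xi}$ is the whole image of a Young symmetrizer. The theorem then follows from textbook facts about $S_k$. The identification with highest weight vectors in the global Weyl module becomes a corollary.

## 1. The theorem

Let $G=S_k$ act on $A=\mathbb C[t_1,\dots,t_k]$ by permuting the variables. Put $\Lambda=A^G$, and let $I\subset\Lambda$ be the ideal of elements without constant term. Fix a partition $\xi$ of $k$, with transpose $\xi'$. Let $V$ be the corresponding irreducible $G$-module, and $A^\xi$ the corresponding isotypic component of $A$.

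Number the boxes of $\xi$ row by row, and also write $t_{ij}$ for the variable of the box in row $i$ and column $j$. The first row thus holds $t_1,\dots,t_{\xi_1}$. Let $C$ be the column group and $R=S_{\xi_1}\times R'$ the row group, where $R'=S_{\xi_2}\times S_{\xi_3}\times\cdots$.

For a filling $r=(r_{ij})$ of $\xi$ by nonnegative integers **whose first row is zero**, put

$$
p(r)=\sum_{\rho\in R'}\ \prod_{j=1}^{\xi_1}\det\Bigl(t_{ij}^{\,(\rho r)_{lj}}\Bigr)_{1\le i,l\le \xi'_j}.
$$

Let $M=M_{k,\xi}$ be the $\Lambda$-submodule of $A$ generated by all the $p(r)$.

These are the polynomials $\mathbf p(\mathbf r)$ of [CL, §1.4], up to the numbering of the variables and a common sign. The determinants are the alternants $\mathbf a$ of that paper, with the zero exponent placed first instead of last. We use left actions where [CL] uses right actions.

For a standard tableau $S$, let $D(S)$ be the set of $i$ such that $i+1$ lies in a lower row than $i$. For every other $i<k$, and only for those, $i+1$ lies in a column strictly to the right of $i$. The Kostka polynomial denoted $\kappa_{1^k,\xi^{tr}}$ in [CL] is

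$$
K_{\xi',1^k}(q)=\sum_{S\text{ standard of shape }\xi}q^{\sum_{i\in D(S)}(k-i)}. \tag{1}
$$

This is its usual description by charge [Mac, III.6], since the exponent is the charge of the transpose of $S$.

**Theorem A** ([CL, Theorem 1]).

1. $M$ is a graded free $\Lambda$-module. The number of elements of degree $s$ in a homogeneous basis is the coefficient of $q^s$ in $K_{\xi',1^k}(q)$.
2. $A^\xi\cong V\otimes M$ as graded modules over $G$ and $\Lambda$, where $G$ acts on $V$ and $\Lambda$ acts on $M$.
3. $M/IM\cong\operatorname{Hom}_G(V,\mathbb C[G])$ as graded spaces, where $\mathbb C[G]$ is graded through an isomorphism of $G$-modules $\mathbb C[G]\cong A/IA$.

Chari and Loktev derive this from a statement about the global Weyl module, their Theorem 3. We prove that statement too, as Theorem B in Section 4.

## 2. Previous work, and what is new

Freeness for $\xi=(\ell,\ell)$ was conjectured by Chari and Greenstein (see [BCDM]). The theorem is used in the proof of BGG reciprocity for $\mathfrak{sl}_2[t]$ in [BCM].

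The only earlier proof of Theorem A that I know is the one in [CL]. It imports two theorems on current algebras:

- the cyclicity of $((\mathbb C^{n+1})^{\otimes k}\otimes A)^G$ over $\mathfrak{sl}_{n+1}[t]$, due to Chari–Pressley [CP] and Feigin–Loktev [FL] (see also [MTV, Lemma 2.11]);
- the graded character of local Weyl modules [CL06].

It also uses the Poincaré–Birkhoff–Witt theorem, Schur–Weyl duality, a contravariant form, Chevalley's theorem, the freeness of projective modules over polynomial rings, and a computation with current operators that is only sketched.

The analogue of Theorem A for the abstract multiplicity space $\operatorname{Hom}_G(V,A)$ is classical. Freeness follows from Chevalley's theorem [Ch], and the degrees are given by the Lusztig–Stanley formula [St1, Proposition 4.11]. The higher Specht polynomials of Ariki, Terasoma and Yamada [ATY] give an explicit basis. They are Young symmetrizers applied to monomials that in general involve the first-row variables. These results do not say that the $p(r)$, which come from monomials *omitting* those variables, generate the multiplicity space. That is the essential content of Theorem A.

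**What is new** is a direct proof, a few lines long, that

$$M=cA,\qquad c\text{ the Young symmetrizer of }\xi,$$

and the resulting proofs of Theorems A and B. Chari and Loktev remark in their introduction that the $p(r)$ are associated to Young symmetrizers, but their proof does not use this.

Our proof of Theorem A uses none of the ingredients of [CL] listed above. Theorem B uses only Schur–Weyl duality among them. We do not assume the results of Chevalley and Lusztig–Stanley either: Steps 3 and 4 prove what is needed.

The individual ingredients are old. The division argument and the monomials in Step 3 are Artin's [Ar, §II.G]. Step 4 is the usual standardization argument [St2, §7.19]. For infinitely many variables, Zemel [Z, Proposition 2.4 and Lemma 3.1] has an analogue of the Lemma below and also singles out fillings with zero first row.

## 3. Proof of Theorem A

Put

$$
a_1=\sum_{\rho\in S_{\xi_1}}\rho,\qquad a'=\sum_{\rho\in R'}\rho,\qquad b=\sum_{\gamma\in C}\operatorname{sgn}(\gamma)\,\gamma,\qquad c=b\,a'a_1 .
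$$

These operators on $A$ are $\Lambda$-linear and preserve degrees. We use the fundamental theorem on symmetric polynomials, Maschke's theorem, Schur's lemma, and two textbook facts.

- **Young symmetrizers** [FH, Theorem 4.3 and Exercise 4.4]. We have $c^2=\eta c$ for a nonzero scalar $\eta$, and we may take $V=\mathbb C[G]c$.
- **Young's rule** [Sa, Theorem 2.11.2]. Consider the permutation module on the rearrangements of a sequence of $k$ integers. The multiplicity of $V$ in it is the number of semistandard tableaux of shape $\xi$ with that multiset of entries.

For $0\le m\le k$, put

$$B_m=\Lambda[t_{m+1},\dots,t_k]\subset A,\qquad f_m(z)=(z-t_1)\cdots(z-t_m).$$

**Lemma.** *The coefficients of $f_m$ lie in $B_m$. Moreover $B_m=A^{S_m}$, where $S_m$ permutes $t_1,\dots,t_m$.*

*Proof.* The polynomial $f_m$ is the quotient of $f_k\in\Lambda[z]$ by the monic polynomial $\prod_{i>m}(z-t_i)\in B_m[z]$. Long division therefore gives $f_m\in B_m[z]$. By the fundamental theorem, the coefficients of $f_m$ together with $t_{m+1},\dots,t_k$ generate the algebra $A^{S_m}$. Hence $A^{S_m}\subset B_m$. The reverse inclusion is clear. ∎

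### Step 1. $M$ is the image of $c$

Write $t^r=\prod t_{ij}^{r_{ij}}$. Expanding the determinants gives

$$p(r)=\sum_{\rho\in R'}b\,t^{\rho r}=b\,a'\,t^r.$$

As $r$ runs over the fillings with zero first row, $t^r$ runs over all monomials in $t_{\xi_1+1},\dots,t_k$. These span $B_{\xi_1}$ over $\Lambda$. By the Lemma, $B_{\xi_1}=A^{S_{\xi_1}}=a_1A$. Therefore

$$
M=b\,a'B_{\xi_1}=b\,a'a_1A=cA. \tag{2}
$$

### Step 2. The isotypic component

For any $G$-module $N$, evaluation at $c$ is an isomorphism

$$
\operatorname{Hom}_G(V,N)\xrightarrow{\ \sim\ }cN,\qquad \varphi\mapsto\varphi(c). \tag{3}
$$

Indeed, $\varphi(c)=\eta^{-1}c\,\varphi(c)$ lies in $cN$. The map is injective because $c$ generates $V$. It is surjective because, for $y\in N$, the homomorphism $v\mapsto vy$ sends $c$ to $cy$.

By complete reducibility and Schur's lemma, the map

$$
V\otimes\operatorname{Hom}_G(V,A)\to A^\xi,\qquad v\otimes\varphi\mapsto\varphi(v) \tag{4}
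$$

is an isomorphism of $G$-modules. Both (4) and the case $N=A$ of (3) are graded and $\Lambda$-linear. Together with (2), they give $A^\xi\cong V\otimes M$. This proves part 2.

### Step 3. Freeness

Write $h(N)=\sum_s(\dim N_s)q^s$ for the Hilbert series of a graded space $N$, and put $(q)_k=\prod_{m=1}^k(1-q^m)$. Then $h(A)=(1-q)^{-k}$ and $h(\Lambda)=1/(q)_k$.

Choose a graded $G$-stable complement $H$ to $IA$ in $A$. The multiplication map $\Lambda\otimes H\to A$ is surjective, by induction on the degree. We show that it is bijective.

Since $f_m\in B_m[z]$ is monic and $f_m(t_m)=0$, the elements $1,t_m,\dots,t_m^{m-1}$ span $B_{m-1}=B_m[t_m]$ over $B_m$. So the monomials $t_1^{j_1}\cdots t_k^{j_k}$ with $0\le j_m<m$ span $A=B_0$ over $\Lambda=B_k$. Their images span $A/IA\cong H$ over $\mathbb C$. Hence, coefficient by coefficient,

$$
h(\Lambda\otimes H)\le\frac1{(q)_k}\prod_{m=1}^k(1+q+\dots+q^{m-1})=\frac{1}{(1-q)^k}=h(A).
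$$

The surjection $\Lambda\otimes H\to A$ is therefore bijective. Applying $c$ and using (2), we get

$$
M\cong\Lambda\otimes cH .
$$

Thus $M$ is graded free. By (3) we also have graded isomorphisms

$$
M/IM\cong cH\cong\operatorname{Hom}_G(V,A/IA). \tag{5}
$$

### Step 4. The degrees

The $G$-orbits of monomials in $A$ are indexed by their sorted exponents $0\le x_1\le\dots\le x_k$. Each orbit spans a permutation module in degree $\sum x_i$. So (2), (3) and Young's rule give

$$
h(M)=\sum_T q^{|T|}. \tag{6}
$$

Here $T$ runs over the semistandard tableaux of shape $\xi$ with nonnegative integer entries, and $|T|$ is the sum of the entries.

Given $T$, with entries $x_1\le\dots\le x_k$, label its boxes $1,\dots,k$ in increasing order of their entries, breaking ties from left to right. This gives a standard tableau $S$, and $x_i<x_{i+1}$ for all $i\in D(S)$.

Conversely, take a standard tableau $S$ and a sequence $0\le x_1\le\dots\le x_k$ that increases strictly at each $i\in D(S)$. Put $x_i$ in the box labelled $i$. Rows and columns weakly increase, and each run of equal entries moves strictly to the right. So the filling is semistandard and its labelling is $S$. Thus $T\leftrightarrow(S,x)$ is a bijection.

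Put $y_0=x_1$ and $y_i=x_{i+1}-x_i$ for $1\le i<k$. Then $|T|=\sum_{i=0}^{k-1}(k-i)y_i$. For fixed $S$, the only constraints are $y_i\ge1$ for $i\in D(S)$ and $y_i\ge0$ otherwise. Summing these $k$ geometric series gives

$$
h(M)=\sum_S\frac{q^{\sum_{i\in D(S)}(k-i)}}{(q)_k}=K_{\xi',1^k}(q)\,h(\Lambda).
$$

Since $M$ is graded free, this proves part 1.

Finally, set $q=1$ and use (5). The multiplicity of $V$ in $A/IA$ is the number of standard tableaux of shape $\xi$. By Young's rule, this is also its multiplicity in $\mathbb C[G]$. This holds for every $\xi$, so $A/IA\cong\mathbb C[G]$, and (5) is part 3. ∎

## 4. The Weyl module form of the theorem

Let $\xi$ have at most $n+1$ parts. Put $E=(\mathbb C^{n+1})^{\otimes k}$, with the tensor factors indexed by the boxes of $\xi$. As in [CL], the global Weyl module is

$$W(k)=(E\otimes A)^G,$$

where $G$ acts diagonally and $\mathfrak{sl}_{n+1}$ acts on $E$. Let $U\subset E$ and $W^+\subset W(k)$ be the spaces of vectors of weight $\xi$ killed by the strictly upper triangular matrices. Thus $W^+=(U\otimes A)^G$.

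Let $(\ ,\ )$ be the $G$-invariant bilinear form on $E$ for which the tensor products of the standard basis vectors $e_i$ are orthonormal. Define a pairing of $E\otimes A$ with $E$ by

$$\langle u\otimes f,\,v\rangle=(u,v)f .$$

Let $\varepsilon\in E$ be the tensor with $e_i$ in every box of row $i$, and put $\mathbf e=b\,\varepsilon$. This is the tensor product, over the columns $j$, of the highest weight vectors $e_1\wedge\dots\wedge e_{\xi'_j}$. So $\mathbf e$ lies in $U$, and it is the vector $\mathbf e(\xi)$ of [CL].

**Theorem B** ([CL, Theorem 3]).

1. The map $w\mapsto\langle w,\mathbf e\rangle$ is an isomorphism $W^+\to M$ of graded $\Lambda$-modules.
2. $\sigma M=\langle W^+,\sigma\mathbf e\rangle$ for every $\sigma\in G$.
3. $U$ has a basis of the form $\sigma_1\mathbf e,\dots,\sigma_d\mathbf e$ with $\sigma_s\in G$ and $d=\dim V$. For any such basis,
$$\operatorname{span}\langle W^+,U\rangle=\bigoplus_{s=1}^d\sigma_sM=A^\xi .$$

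*Proof.* By Schur–Weyl duality [GW, Theorem 9.1.2], $U$ is an irreducible $G$-module. Since $c\,\varepsilon=|R|\,\mathbf e\neq0$, the map $v\mapsto v\varepsilon/|R|$ is an isomorphism $V\to U$. Use it to identify $V$ with $U$ and $c$ with $\mathbf e$. In particular, the translates of $\mathbf e$ span $U$.

The radical of the form on $U$ is a submodule. It is proper because $(\mathbf e,\mathbf e)=|C|\ne0$, so it is zero. Hence $w\mapsto\langle w,\cdot\,\rangle$ identifies

$$W^+=(U\otimes A)^G\quad\text{with}\quad\operatorname{Hom}_G(U,A).$$

Under this identification, part 1 is (3) combined with (2). Part 2 follows because each $\langle w,\cdot\,\rangle$ is $G$-equivariant. Part 3 is the isomorphism (4), which carries the summand $\sigma_s\mathbf e\otimes W^+$ of $U\otimes W^+$ onto $\sigma_sM$. ∎

## 5. Remarks

1. Theorems A and B show that $W^+$ is graded free of graded rank $K_{\xi',1^k}(q)$. This is [CL, Theorem 2(ii)], which is an input there and a consequence here.

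2. A reader who defines Kostka polynomials through Hall–Littlewood functions can skip the bijection in Step 4. The right side of (6) is the Schur function value $s_\xi(1,q,q^2,\dots)$. It equals $K_{\xi',1^k}(q)/(q)_k$ by [Mac, I.3, Example 2, and III.6, Example 2].

3. Stopping the spanning argument of Step 3 at $B_{\xi_1}$ gives an explicit finite generating set for $M$. It consists of those $p(r)$ for which the entry of $r$ in box number $m$ is less than $m$, for every $m$. The finer conjecture of [BCDM], which proposes a particular basis for two-row shapes, is not part of the Chari–Loktev theorem and is not addressed here.
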